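\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\QH}{\mathbb H}\newcommand{\K}{\mathbb K}\newcommand{\Sph}{\mathbb S}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}\newcommand{\fl}{\mathfrak l}\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\ml}{\langle}\newcommand{\mr}{\rangle}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\U}{U}
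\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Homogeneous Finsler spaces with positive flag curvature]{The classification of reversible homogeneous Finsler spaces with positive flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The compact simply connected homogeneous spaces with positive sectional curvature are known \cite{Be,Wa,AW,BB,WZ}, and one may ask whether the list grows when Finsler metrics with positive flag curvature are allowed. In even dimensions it does not \cite{XDHH}. For reversible metrics in odd dimensions, Xu and Deng \cite{XD1} and Xu and Ziller \cite{XZ} reduced the question to five spaces. Precisely, the Corollary to Theorem A in \cite{XZ} says that a compact simply connected $G/H$ with a reversible homogeneous Finsler metric of positive flag curvature either has a homogeneous Riemannian metric of positive curvature, or is one of
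\begin{gather*}
\Sp(2)/\diag(z,z^3),\qquad \Sp(2)/\diag(z,z),\qquad G_2/\SU(2),\\
\Sp(3)/\diag(z,z,r),\qquad \SU(4)/\diag(zA,z,\bar z^3).
\end{gather*}
Here $z\in\U(1)$, $r\in\Sp(1)$, $A\in\SU(2)$, and $\SU(2)\subset G_2$ belongs to a long root. Three of the five were ruled out in \cite{XZ} for $(\alpha,\beta)$ metrics, and all five in \cite{XX} for the so-called very standard metrics. In this paper we decide all five cases. It turns out that the list does grow.

\begin{main}
A compact simply connected homogeneous space $G/H$ admits a reversible homogeneous Finsler metric with positive flag curvature if and only if it admits a homogeneous Riemannian metric with positive sectional curvature or is one of
\begin{itemize}
\item[(a)] $\Sp(2)/\diag(z,z^3)$;
\item[(b)] $\Sp(2)/\diag(z,z)=\SO(5)/\SO(2)$;
\item[(c)] $G_2/\SU(2)=T^1\Sph^6$, where $\SU(2)$ belongs to a long root.
\end{itemize}
\end{main}

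Throughout, $G$ is compact and connected and acts with finite kernel, we do not distinguish $G$ from its finite covers, and homogeneous means $G$-invariant. The spaces (a)--(c) have dimensions $9$, $9$ and $11$, in which the Riemannian list contains only spheres. To our knowledge they are the first positively curved homogeneous Finsler spaces outside that list.

Without reversibility, the Finsler and the Riemannian lists differ by infinitely many spaces.

\begin{main}
For every $n\ge2$ the unit tangent bundles
$$T^1\Sph^{n+1}=\SO(n+2)/\SO(n),\qquad T^1\C P^{n+1}=\SU(n+2)/\diag(z,z,A),$$
where $A\in\U(n)$ and $z^2\det A=1$, admit homogeneous Finsler metrics with positive flag curvature.
\end{main}

Since $H_n(T^1\Sph^{n+1};\Z)\neq0$, this has the following consequence.

\begin{cor*}
In every odd dimension $\ge5$ there is a compact simply connected homogeneous Finsler manifold with positive flag curvature which is not homotopy equivalent to a sphere. Among them are $\Sph^2\times\Sph^3$ and $\Sph^6\times\Sph^7$.
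\end{cor*}

On $T^1\Sph^{n+1}$, Xu and Deng \cite{XD2} had found non-negatively curved homogeneous metrics for which every plane contains some positively curved flag. A positively curved Riemannian metric on $\Sph^2\times\Sph^3$, necessarily inhomogeneous, was recently given in \cite{GFL}.

\bigskip

We work with the dual norm and the Hamiltonian form of the geodesic flow. The two spaces of rank three are excluded in Section 2 by a Finsler version of \cite[Lemma 1.1(b)]{WZ}. The new metrics are $C^\infty$ small perturbations of normal homogeneous ones, and positivity is decided at third order. For Riemannian perturbations such expansions are due to Huizenga and Tapp \cite{HT} and Schwachh\"ofer and Tapp \cite{ST}. Xu and Wolf \cite{XW} perturbed the normal metric on (b) so that all commuting pairs have positive curvature, and a third order argument also underlies the metric of Brendle and Hung \cite{BH} on $\Sph^2\times\Sph^2$. What we gain from Finsler metrics is that the perturbation can be changed locally on the sphere of directions. We use deformations of Cheeger type \cite{Ch}, transversality, and rapid oscillations in the spirit of Nash \cite{Na}.

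The ``only if'' part of Theorem A relies on the reduction quoted above. The existence proofs do not. We do not classify the non-reversible spaces, and that problem remains open.

\section{Preliminaries}

Fix a biinvariant inner product $\ml\cdot,\cdot\mr$ on $\fg$ and let $\fm=\fh^\perp$. A subspace used as a subscript denotes orthogonal projection, and $\fg_p$ is the centralizer of $p\in\fg$. We identify $\fm$ with the tangent and the cotangent space of $M=G/H$ at the base point.

A homogeneous Finsler metric $F$ is equivalent to the function $L=\frac12(F^*)^2$, where $F^*$ is the dual norm. This is a smooth $\Ad(H)$-invariant function on $\fm\setminus0$, positively homogeneous of degree $2$, with positive definite Hessian. It is even if and only if $F$ is reversible. Extend $L$ in any invariant way to a neighborhood of $\fm\setminus 0$ in $\fg$, and put $u=\nabla L(p)$ and $A=\nabla^2L(p)$. Invariance and its derivative give
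\begin{equation}\label{inv}
[p,u]_\fh=0,\qquad [p,A\zeta]_\fh=[u,\zeta]_\fh .
\end{equation}
The covector $p\in\fm$ corresponds to the tangent vector $u_\fm$. Let $g$, with norm $\|\cdot\|$, be the fundamental tensor and $R$ the curvature operator in this direction. For $\zeta\in\fm$ and $v=A\zeta$ we have $g(v_\fm,\cdot)=\ml\zeta,\cdot\mr$. We set
$$\kappa(p,\zeta)=g(Rv_\fm,v_\fm).$$
Then $F$ has positive flag curvature if and only if $\kappa>0$ on all orthonormal pairs in $\fm$. A general formula for $R$ is due to Huang \cite{Hu}. We need a different one, in which an auxiliary curve can be chosen freely.

\begin{prop}\label{curv}
Let $p(t)\in\fm\setminus 0$ solve $\dot p=[p,u]$ and let $\zeta(t)$ be any curve in $\fm$. Write $x'=\dot x+[u,x]$, and put $v=A\zeta$, $\eta=\zeta'-[p,v]$ and $n=v'+A\eta$. Then
$$\kappa(p,\zeta)=\ml\eta,n\mr-\ml\zeta'',v\mr+\tfrac12\tfrac{d^2}{dt^2}\ml\zeta,v\mr-\tfrac34\|n_\fm\|^2 .$$
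\end{prop}

\begin{proof}
We have $T^*M=G\times_H\fm$. In the left trivialization of $TG$, the symplectic form pulls back to $G\times\fm$ as
$$\omega((q_1,\eta_1),(q_2,\eta_2))=\ml\eta_1,q_2\mr-\ml\eta_2,q_1\mr-\ml p,[q_1,q_2]\mr .$$
The vector field $(u,[p,u])$ satisfies $\omega(\cdot,(u,[p,u]))=dL$, so it projects to the geodesic flow. Linearizing, the Lie derivative along it is
$$\mathcal D(q,\eta)=(q'-A\eta,\ \eta'-[p,A\eta]).$$
Since $p'=0$, the field $e=(0,\zeta)$ has $\mathcal De=(-v,\eta)$ and $\mathcal D^2e=(-n,\zeta''-[p,n])$. Hence $\omega(\mathcal D^2e,\mathcal De)=\ml\eta,n\mr-\ml\zeta'',v\mr$.

Alternatively, describe a tangent vector of $T^*M$ by the initial data $(J,DJ)$ of its Jacobi field, where $D$ is the covariant derivative along the geodesic. Then $\omega$ is the Wronskian $g(DJ_1,J_2)-g(J_1,DJ_2)$, and the Jacobi equation gives $\mathcal D(a,b)=(Da-b,Db+Ra)$, see \cite{BCS,DV}. With $V=v_\fm$ we get $e=(0,V)$, $\mathcal De=(-V,DV)$ and $\mathcal D^2e=(-2DV,D^2V-RV)$. Thus $2DV=n_\fm$ and
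$$\omega(\mathcal D^2e,\mathcal De)=g(RV,V)+3\|DV\|^2-\tfrac12\tfrac{d^2}{dt^2}\|V\|^2 .$$
As $\|V\|^2=\ml\zeta,v\mr$, the claim follows.
\end{proof}

If $[p,u]=[\zeta,u]=0$, then $p(t)$ is constant, and a constant $\zeta(t)$ gives the obstruction
\begin{equation}\label{obs}
\kappa(p,\zeta)\le\ml A[p,v]-[u,v],[p,v]\mr .
\end{equation}

We now turn to existence. A \emph{perturbation} is a smooth $\Ad(H)$-invariant function $f$ on the unit sphere of $\fg$, extended to $\fg\setminus0$ with degree $2$. Let $\cB$ be the set of orthonormal commuting pairs $(p,\zeta)$ in $\fg$, and $\cF\subset\cB$ the set of those in $\fm$. We call the elements of $\cF$ \emph{flat flags}, and $p$ the \emph{pole}. For the rest of the paper we write
$$b=\nabla f(p),\qquad E=\nabla^2f(p),\qquad w=E\zeta,\qquad y=[p,w].$$
The \emph{flow of $f$} on $\cB$ is defined by $\partial p=[p,b]$ and $\partial\zeta=[\zeta,b]$, where $\partial$ denotes the derivative along it. It preserves $p_\fh$ and the adjoint orbit of $p$. On functions of $p$ we have $\partial a=\{f,a\}$, where $\{a_1,a_2\}=\ml p,[\nabla a_1,\nabla a_2]\mr$ is the Lie--Poisson bracket. Define a function on $\cB$ by
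$$T_f=\tfrac12\partial^2\ml w,\zeta\mr+B(f,w),\qquad B(f,w)=\ml Ey-[b,w]-\partial w,\,y\mr .$$
We call $f$ \emph{good} if $T_f>0$ at every flat flag with $[b,\zeta]_\fh=0$.

\begin{prop}\label{crit}
If $f$ is good, then $L=\frac12|p|^2+\e f$ has positive flag curvature for all small $\e>0$.
\end{prop}

\begin{proof}
Here $u=p+\e b$, $v=\zeta+\e w$ and $\dot p=\e[p,b]$. Let $p,\zeta\in\fm$ be any orthonormal pair, and put $o=[p,\zeta]$ and $\alpha=[b,\zeta]$. Apply Proposition \ref{curv} with constant $\zeta(t)$. Then $\eta=\e(\alpha-y)$, $n=o+2\e\alpha+O(\e^2)$, and the third term is $O(\e^3)$. The second term is $\ml[u,\zeta],[u,v]\mr-\ml\dot u,[\zeta,v]\mr$, and the Jacobi identity gives $\ml[p,b],[\zeta,w]\mr=-\ml\alpha,y\mr+O(|o|)$. So, up to $O(\e^2|o|+\e^3)$, the first two terms add up to
$$\e\ml\alpha-y,o+2\e\alpha\mr+\ml o+\e\alpha,o+\e\alpha+\e y\mr+\e^2\ml\alpha,y\mr=\tfrac14|o|^2+\tfrac34|o+2\e\alpha|^2 .$$
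If $\kappa_3(p,\zeta)$ denotes the third Taylor coefficient of $\kappa$ in $\e$, we obtain uniformly
\begin{equation}\label{exp}
\kappa=\tfrac14|o|^2+\tfrac34|(o+2\e\alpha)_\fh|^2+\e^3\kappa_3+O(\e|o|^2+\e^2|o|+\e^4).
\end{equation}

Suppose $o=0$ and $\alpha_\fh=0$, and now let $\zeta(t)\in\fg$ solve $\dot\zeta=\e[\zeta,b]$. Then $\zeta_\fh=O(t^2)$. Apply Proposition \ref{curv} to $\zeta_\fm(t)$ at $t=0$. The second derivative of the curve cancels between the second and third terms, so we may compute with $\zeta(t)$ itself. Now $\zeta'=0$, $\eta=-\e y$ and $n=\e^2(\partial w+[b,w]-Ey)$. Hence $\kappa_3=T_f$ at such pairs.

Finally, suppose $\kappa\le0$ for a sequence $\e\to0$ and a convergent sequence of pairs. By \eqref{exp}, first $o$ and then $\e\alpha_\fh$ are $O(\e^{3/2})$. So the limit is a flat flag with $\alpha_\fh=0$, and $\kappa_3\le O(\e^{1/2})$ shows that $T_f\le0$ there. This is a contradiction.
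\end{proof}

The following properties of $T_f$ will be needed.
\begin{itemize}
\item[(T1)] $T_f$ is $\Ad(H)$-invariant, cubic in the $4$-jet of $f$, and for fixed $p$ a quadratic form in $\zeta$. If $f$ is even, then $p\mapsto-p$ reverses the flow and preserves $T_f$.
\item[(T2)] $B(f,w)$ makes sense for any $\fg$-valued function $w$ along a trajectory. Its value at $t=0$ does not change if we add to $w$ a function $x$ with $[p,x]=O(t^2)$. Indeed, at $t=0$ both $x$ and $\partial x+[b,x]$ then lie in $\fg_p$, which is orthogonal to $y$.
\item[(T3)] $\ml Ey-[b,w],y\mr=\frac{d^2}{ds^2}\big|_{0}f(\Ad_{\exp sw}p)$. So if $w$ is a function of $p$, then $B(f,w)$ depends only on the restrictions of $f$ and $w$ to the adjoint orbit of $p$. Differentiating $\{k,f\}=\ml b,[p,\nabla k]\mr$ along $[p,\nabla k]$ gives $B(f,\nabla k)=\{k,\{k,f\}\}$.
\end{itemize}

\begin{lem}\label{add}
Let $\psi$ be a perturbation such that $\nabla\psi(p)$ and $[p,\nabla^2\psi\,\zeta]$ are $O(t^2)$ along a trajectory of $f$. Then at $t=0$
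$$T_{f+\psi}=T_f+\nabla^2\psi(y,y)+\tfrac12\partial^2\big(\nabla^2\psi(\zeta,\zeta)\big).$$
\end{lem}

\begin{proof}
The trajectories of $f$ and $f+\psi$ agree up to $O(t^3)$, and by (T2) the change of $w$ does not affect $B$.
\end{proof}

\section{Groups $G$ of rank three}

\begin{thm}\label{no}
Neither $\Sp(3)/\diag(z,z,r)$ nor $\SU(4)/\diag(zA,z,\bar z^3)$ admits a reversible homogeneous Finsler metric with positive flag curvature.
\end{thm}

\begin{proof}
Extend $L$ by $L(x)=L(x_\fm)$, so that $u,v\in\fm$. In each case we choose an involution $\iota\in H$ and let $\fk$ and $\fp$ be the $+1$ and $-1$ eigenspaces of $\Ad_\iota$. We will have $\fp\subset\fm$. By reversibility $L$ is invariant under $-\Ad_\iota$. Hence for $p\in\fp$ we have $u\in\fp$, and $A$ preserves $\fk$ and $\fp$.

\subsection{$G=\Sp(3)$}
Let $\iota=\diag(1,1,-1)$, so that $\fp=\QH^2$. Let $p$ maximize $L$ on the unit sphere of $\fp$, and put $c=2L(p)$. The function $\frac c2|x|^2-L(x)$ on $\fp$ has a minimum at $p$. Thus $u=cp$, and $A\le c$ on $\fp$. The stabilizer of $p$ in the upper block $\mathfrak{sp}(2)$ is $3$-dimensional, so it contains a unit vector $\zeta\in\fm$. Then $v=A\zeta\in\fk$ and $x=[p,v]\in\fp$. By \eqref{obs}, $\kappa(p,\zeta)\le\ml Ax-cx,x\mr\le0$.

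\subsection{$G=\SU(4)$}
Let $\iota=\diag(-1,-1,1,1)$, and identify $\fp$ with the upper right $2\times2$ blocks. Two Hermitian blocks commute in $\fg$ if they commute as matrices. The group $H$ acts by $\SU(2)$ on the left and by $\diag(1,z^4)$ on the right. Let $p$ be a positive multiple of the identity block. Its orbit is a multiple of $\U(2)$, so $x\in\fp$ satisfies $[p,x]_\fh=0$ exactly when $x$ is Hermitian.

By \eqref{inv}, $u$ is Hermitian, and hence $[p,u]=0$. Choose a traceless Hermitian $\zeta\ne0$ commuting with $u$. By \eqref{inv} again, $v=A\zeta\in\fp$ is Hermitian. Thus $[p,v]=0$, and $\kappa(p,\zeta)\le0$ by \eqref{obs}.
\end{proof}

\section{Examples}

To finish the proof of Theorem A it suffices, by Proposition \ref{crit}, to find an even good perturbation for each of (a)--(c). All of our examples fiber over a symmetric space. So let $\fg=\fk\oplus\fp$ be a symmetric decomposition with $\fh\subset\fk$, and put
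$$\fn=\fk\cap\fm,\qquad \Psi(p)=\tfrac12|p_\fk|^2 .$$
The next proposition is used for $G_2$ and again in Section 4.

\begin{prop}\label{fat}
Assume that $\fn$ is a subalgebra of rank one and that
\begin{itemize}
\item[(i)] $[x,q]\ne0$ for all nonzero $x\in\fn$ and $q\in\fp$;
\item[(ii)] $[\fn,p]\cap[\fn,\zeta]=0$ for every flat flag in $\fp$.
\end{itemize}
Suppose $T_f>0$ at every flat flag in $\fp$ with $[b_\fp,p]=[b_\fp,\zeta]=[p,w_\fp]=0$. Then $f+C\Psi$ is good for large $C$.
\end{prop}

\begin{proof}
The flat flags not contained in $\fp$ form a compact set. Otherwise a sequence of them converges to a flag $(p,\zeta)$ in $\fp$. The $\fp$-component of the commutator vanishes, so a limit $(x_1,x_2)\ne0$ of their normalized $\fn$-components satisfies $[x_1,\zeta]=[x_2,p]$. This contradicts (i) and (ii).

By (i), an abelian subspace of $\fm$ which meets $\fp\setminus0$ lies in $\fp$. So on this compact set $p_\fk$ and $\zeta_\fk$ are independent, and hence do not commute. For $f=\Psi$ we have $b=p_\fk$, $w=\zeta_\fk$ and $\partial w=[w,b]$, which gives $T_\Psi=|[p_\fk,\zeta_\fk]|^2$. Thus $T_{f+C\Psi}=C^3T_\Psi+O(C^2)>0$ on this set for large $C$.

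At a flat flag in $\fp$, adding $C\Psi$ does not change $b$. If $[b,\zeta]_\fh=0$, then $x_1=[b_\fp,p]$ and $x_2=[b_\fp,\zeta]$ lie in $\fn$. The Jacobi identity gives $[x_1,\zeta]=[x_2,p]$, so $x_1=x_2=0$. Therefore $p_\fk$ and $\zeta_\fk$ are $O(t^2)$ along the trajectory, and Lemma \ref{add} yields $T_{f+C\Psi}=T_f+C|[p,w_\fp]|^2$. The claim follows by compactness.
\end{proof}

For the rest of this section $G/H$ is one of (a)--(c) and all perturbations are even. Thus they are invariant under the group $\Gamma$ generated by $\Ad(H)$ and $-\Id$. Cutoff functions are $\Gamma$-invariant, of degree $0$, with values in $[0,1]$.

The unique involution in $\Ad(H)$ defines the symmetric space $G/K=\Sp(2)/\U(2)$ or $G_2/\SO(4)$. In both cases
$$\dim\fk-\dim\fh=3,\qquad \dim\fp-\dim\fh=5,$$
and the maximal abelian subspaces of $\fp$ are Cartan subalgebras of $\fg$. A singular $p\neq 0$ has $\fg_p=\R p\oplus\fs_p$ with $\fs_p\cong\mathfrak{su}(2)$, and if $p\in\fp$ then $\dim\fs_p\cap\fp=2$. As in Section 2, for $p\in\fp$ we have $b\in\fp$, and $E$ preserves $\fk$ and $\fp$.

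We use transversality in the following form. Let $X$ be an invariant submanifold of the unit sphere on which the stabilizer in $\Gamma$ is constant. Invariant polynomials are $C^1$ dense in the invariant functions, so the differentials of finitely many generators span each cotangent space of $X/\Gamma$. Hence a finite dimensional space of invariant polynomials realizes all $7$-jets at all points of $X/\Gamma$. Take a family of flags with poles in $X$, of dimension at most $d$ modulo $H$, and at each flag more than $d$ independent equations on the jet of $f$. By Sard's theorem, after adding almost any of these polynomials to $f$, the equations hold at no flag of the family. Countably many families can be treated at once. The word \emph{generic} refers to this, and every $f$ is a $C^\infty$ limit of generic ones.

\begin{lem}\label{genp}
Let $f$ be generic, and let $(p,\zeta)$ be a flat flag in $\fp$ such that $[p,b]=0$ and $p$ has trivial stabilizer in $\Ad(H)$. Then $y\ne0$. If $p$ is singular, then also $b\notin\R p$.
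\end{lem}

\begin{proof}
$K$ is transitive on the maximal abelian subspaces of $\fp$. So modulo $H$ the flat flags in $\fp$ have dimension $4$, and those with singular pole have dimension $3$. Let $\Pi$ be the orthogonal complement of $\R p+[\fh,p]$ in $\fp$. It has dimension $4$ and contains $\zeta$, and $b_\Pi$ and $E|_{\Pi\times\Pi}$ are independent coordinates on the $2$-jets.

The dimension $d$ of $\Pi'=\Pi\cap\fg_p^\perp$ is $3$ for regular and $2$ for singular $p$. The conditions $[p,b]=0$ and $y=0$ imply the $2d$ independent equations $b_{\Pi'}=(E\zeta)_{\Pi'}=0$. The condition $b\in\R p$ consists of $4$ equations. Since $6>4$ and $4>3$, the lemma follows.
\end{proof}

\subsection{$G=G_2$}
Here $\fn$ is the second $\mathfrak{su}(2)$ ideal of $\fk$. It acts on $\fp$ with odd weights, which gives (i) in Proposition \ref{fat}. The ideal $\fh$ acts on $\fp=\QH^2$ by imaginary scalars.

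For (ii), let $[x_1,\zeta]=[x_2,p]$ with $x_i\in\fn$, and let $\fa$ be the Cartan subalgebra spanned by $p$ and $\zeta$. The root decomposition of $\fa^\perp$ shows that $x_1=[q,p]$ and $x_2=[q,\zeta]$ for some $q\in\fp\cap\fa^\perp$. As $x_i\perp\fh$, the vector $q$ is also orthogonal to $[\fh,p]+[\fh,\zeta]$. But $\zeta\perp[\fh,p]$, so $p,\zeta$ is a quaternionic basis of $\fp$. Hence $q=0$.

The group $H$ acts freely on the unit sphere of $\fp$. So by Lemma \ref{genp}, the condition on $T_f$ in Proposition \ref{fat} is vacuous for generic $f$. Thus $f+C\Psi$ is even and good, which settles (c).

\subsection{$G=\Sp(2)$}
Here $\fh=\R\xi$ with $\xi=\diag(i,3i)$ or $\diag(i,i)$. Let $\fm_j\subset\fm$ be the subspace on which the circle $\Ad(H)$ acts with weight $j$. Then $\fp=\fm_1+\fm_3$.
\begin{itemize}
\item In case (a), $\fm_0$ is spanned by the regular element $\diag(3i,-i)$, and in terms of root planes $\fm_1=\fg_{2e_1}+\fg_{e_2-e_1}$, $\fm_2=\fg_{e_1+e_2}$ and $\fm_3=\fg_{2e_2}$.
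\item In case (b), $\fm_0=\mathfrak{so}(3)=\R^3$ and $\fm_1=\C^3$. On $\fm_1$ the circle acts by scalars and $\fm_0$ by the cross product.
\end{itemize}
Let $I$ be the set of unit vectors in $\fm$ with nontrivial stabilizer in $\Ad(H)$. It is compact and invariant under every flow. Let $\Omega$ be the set of those with trivial stabilizer in $\Gamma$. All other unit vectors of $\fm$ lie in $\fp$.

We call $p$ an \emph{equilibrium} if $[p,b]\in[p,\fh]$, that is, $b\in\fg_p+\fh$. For $p\in\fp$ we have $[p,b]\in\fk$. So such a $p$ is an equilibrium only if $[p,b]=0$, and otherwise it leaves $\fp$ at once.

\begin{lem}\label{gen}
Let $f$ be generic, and let $(p,\zeta)$ with $p\in\Omega$ lie on an arc of a trajectory contained in $\cF$. Then $p$ is a regular equilibrium and $\ml w,[\xi,\zeta]\mr\ne0$.
\end{lem}

\begin{proof}
Dimensions of sets of flags and poles are counted modulo $H$, so that $\cB$ has dimension $8$. Call a flat flag degenerate if $[\xi,p]$ and $[\xi,\zeta]$ are dependent, that is, if its span meets $\fm_0\setminus0$. At the other flat flags the equations $\ml p,\xi\mr=\ml\zeta,\xi\mr=0$ are independent, so these flags have dimension $6$. Degenerate flags occur only in case (b), in the planes spanned by $c\in\fm_0$ and a vector in $\C c\subset\fm_1$. They have dimension $3$. Their poles are the rank one elements of $\fm=\R^3\otimes\R^3$, and form a $3$-dimensional submanifold $\Delta$ of $\Omega/H$. A plane of flat flags contains only finitely many singular lines, so the flat flags with singular pole have dimension at most $5$.

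The vector $b_\fm$ is arbitrary in the $8$-dimensional space $\fm\cap[\xi,p]^\perp$. So being an equilibrium means $6$ equations if $p$ is regular, and $4$ if $p$ is singular. This excludes degenerate flags at equilibria. At a nondegenerate flag, $\ml E\zeta,[\xi,\zeta]\mr=0$ is a further equation, since $\zeta$ and $[\xi,\zeta]$ are nonzero in $T(\Omega/H)$. As $7>6$, this proves the claim at regular equilibria.

Next let $p$ be a singular equilibrium. Write $b\equiv x$ modulo $\R p+\fh$ with $x\in\fs_p$, and let $\xi_s$ be the projection of $\xi$ to $\fs_p$. Each pole with $\xi_s=0$ carries a $2$-sphere of flat flags. So these poles have dimension at most $3$ and are excluded. Let $\xi_s\neq0$. Modulo $H$ the flow rotates $\zeta\in\fs_p$ about $x$, and $\zeta$ stays orthogonal to $\xi_s$ only if $x\in\R\zeta$ or $x\in\R\xi_s$. Either case means $4+2>5$ equations.

Finally, suppose $p$ is not an equilibrium, so that $V=[p,b]$ is nonzero in $T(\Omega/H)$. Shrink the arc so that all poles lie in $\Omega$. If it contains a nondegenerate flag, move to that flag and let $\rho=\ml\zeta,\xi\mr$. Then $\partial\rho=df(Y)$ with $Y=[\xi,\zeta]$. If not, the poles stay in $\Delta$. The possible vectors $V$ span a space of dimension at least $4$, so there is a local function $\rho$ on $\Omega/H$, vanishing on $\Delta$, with $\partial\rho=df(Y)$ and $Y\ne0$. Countably many such $\rho$ suffice. In both cases $Y$ is independent of $f$ and nonzero in $T(\Omega/H)$, and
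$$\partial^j\rho=d^jf(V,\dots,V,Y)+\text{terms involving only the $(j-1)$-jet of $f$}.$$
So $\partial\rho=\dots=\partial^7\rho=0$ are $7>6$ independent equations, and this case is excluded too.
\end{proof}

We now construct a good $f$ in five steps. Let $\cB_s$ and $\cF_s$ consist of the pairs in $\cB$ and $\cF$ with singular pole. Steps 1--3 make $T_f$ positive on $\cF_s$, Step 4 treats the regular equilibria, and Step 5 the remaining flags.

\medskip
\noindent\emph{Step 1. The flat flags with pole in $I$ lie in $\cF_s$, and we can arrange that $T_f>0$ on them.}

Let $\fl=\fh+\fm_0+\fm_j$ with $j=2$ or $3$ in case (a), and $\fl=\fh+\fm_0$ in case (b). Then $\fl\cong\mathfrak u(2)$, and $I$ is the union of the unit spheres of the spaces $\fl\cap\fm$. The center of $\fl$ is spanned by $\diag(i,-i)$, $\diag(i,0)$ and $\xi$ respectively, so it does not lie in $\fm$. Hence a unit vector $p\in\fl\cap\fm$ has $\fg_p\cap\fm=\R p\oplus V_p$ with $V_p=\fg_p\cap\fl^\perp$. The space $V_p$ is zero for regular $p$ and a plane for singular $p$.

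We claim that there is a positive definite $\Ad(H)$-invariant operator $E_0$ on $\fl^\perp$ with $E_0V_p\cap V_p=0$ for all such $p$. In case (b) we have $V_p=\C p\subset\C^3$, and we take a positive Hermitian matrix without real eigenvectors.

In case (a) we take $E_0$ with three distinct eigenvalues. For $j=2$ let its eigenspaces be the root planes. For $j=3$ we require that $\fg_{2e_1}$ is not an eigenspace, which is possible since it is equivalent to $\fg_{e_2-e_1}$. The central circle of $\exp\fl$ for $j=2$, or $\Z_3\subset\Ad(H)$ for $j=3$, fixes $p$, commutes with $E_0$ and acts irreducibly on $V_p$. So if $E_0V_p\cap V_p\ne0$, then $V_p$ is an eigenspace and therefore $\Ad(H)$-invariant. It then commutes with the orbit of $p$ and with its average $p_{\fm_0}$. Nonzero elements of $\fm_0$ are regular, so $p\in\fm_j$ and $[\fm_j,V_p]=0$. This is impossible for $j=2$, and forces $V_p=\fg_{2e_1}$ for $j=3$. The claim follows.

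Near the singular unit vectors of $\fl\cap\fm$ put $f(p)=\frac12\ml E_0p_{\fl^\perp},p_{\fl^\perp}\mr$. In case (a) these two sets are disjoint, since $\fm_0$ has no singular unit vector. Extend $f$ arbitrarily. At the flags in question $b=0$ and $0\ne y\in\fl^\perp$, so $T_f=\ml E_0y,y\mr>0$.

\medskip
\noindent\emph{Step 2. We can arrange that $\int T_f\,d\nu>0$ for every flow invariant probability measure $\nu$ supported in $\cF_s$.}

Perturb $f$ slightly so that Lemma \ref{genp} holds. Choose an invariant open neighborhood $U$ of $I$ such that $T_f>0$ at flat flags with pole in $U$. Let $\chi$ be a cutoff function which is $0$ near $I$ and $1$ outside $U$.

Consider a trajectory in $\cF_s$ with poles in $\fp\setminus I$. Its pole is constant, and by Lemma \ref{genp} the vector $\zeta\in\fs_p$ rotates with nonzero speed about an axis in the plane $\fs_p\cap\fp$. So the mean of $|\zeta_\fp|^2$ is at least $\frac12$. It is also a trajectory of $f+C\chi\Psi$, and $\zeta_\fk\in\fg_p$. Lemma \ref{add} gives
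\begin{equation}\label{onp}
T_{f+C\chi\Psi}=T_f+C\chi(p)\big(|[p,E\zeta_\fp]|^2+\tfrac12\partial^2|\zeta_\fk|^2\big).
\end{equation}
The last term has mean zero. By Lemma \ref{genp} and compactness, the mean of $|[p,E\zeta_\fp]|^2$ has a positive lower bound for $p\notin U$. So after replacing $f$ by $f+C\chi\Psi$ with $C$ large, the assertion holds for all $\nu$ whose poles lie in the compact set $I\cup\fp$.

This property is open in $f$, as one sees by taking weak limits of measures. So we may assume that Lemma \ref{gen} holds as well. Then every trajectory in $\cF_s$ has its poles in $I\cup\fp$.

\medskip
\noindent\emph{Step 3. We can arrange that $T_f>0$ on $\cF_s$.}

Let $\phi_t$ be the flow on the compact set $\cB_s$, and put
$$Q=T_f+C\big(|p_\fh|^2|\zeta|^2+|\zeta_\fh|^2\big),\qquad \bar Q=\frac1{2C}\int_{-C}^CQ\circ\phi_t\,dt .$$
For large $C$ we have $\bar Q>0$. Otherwise, averaging over the offending pieces of trajectories and letting $C\to\infty$ gives an invariant probability measure supported in $\cF_s$ with $\int T_f\,d\nu\le0$. The function
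$$k=\frac1{4C}\int_{-C}^C(C-|t|)^2\,Q\circ\phi_t\,dt$$
satisfies $\partial^2k=\bar Q-Q$. By (T1), and since the flow is linear in $\zeta$, it is $\Gamma$-invariant and a quadratic form in $\zeta\in\fs_p$.

The singular unit vectors form two adjoint orbits, with normal spaces $\fs_p$ in the sphere. Using a tubular neighborhood, choose an even perturbation $\psi$ which vanishes on them together with its gradient and has normal Hessian $2k$. Then $\nabla^2\psi$ annihilates $y\in[p,\fg]$ and takes values in $\fs_p$. By Lemma \ref{add}, $T_{f+\psi}=T_f+\bar Q-Q$, which equals $\bar Q>0$ on $\cF_s$.

\medskip
\noindent\emph{Step 4. We can arrange in addition that $T_f>0$ at all flat flags whose pole is an equilibrium, and that every arc of a trajectory in $\cF\setminus\cF_s$ has equilibria as poles.}

Choose an invariant open neighborhood $U$ of the singular unit vectors such that $T_f>0$ at flat flags with pole in $\bar U$. Let $\chi$ be $0$ near the singular vectors and $1$ outside $U$. Perturb $f$ so that Lemma \ref{genp} holds. At a regular equilibrium $p\in\fp$ we have $\zeta\in\fp$, and \eqref{onp} reads $T_{f+C\chi\Psi}=T_f+C\chi|y|^2$. So after adding $C\chi\Psi$ we have $T_f>0$ on $\cF_s$ and at all equilibria in $\fp$. This is an open condition, so we may assume that Lemma \ref{gen} holds too.

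The function $\ell(p)=\operatorname{Re}\tr(p^4)/|p|^4$ is even, separates the adjoint orbits in the unit sphere, and has $\nabla\ell\ne0$ at regular points. There we put
$$\zeta(p)=\nabla\ell/|\nabla\ell|,\qquad z(p)=\ml\zeta(p),\xi\mr .$$
The pairs in $\cB$ with pole $p$ are $(p,\pm\zeta(p))$, and for $p\in\fm$ they are flat flags exactly when $z(p)=0$. Equivariance gives $dz([p,x])=\ml x,[\xi,\zeta]\mr$.

The flat flags at equilibria with $T_f\le0$ form a compact set with regular poles in $\Omega$. Let $\tilde\chi$ be $1$ at these poles and $0$ near the singular vectors, and put $\psi=C\tilde\chi|p|^2z^2$. Then $\nabla\psi$ vanishes on every Cartan subalgebra in $\fm$. So adding $\psi$ does not change the vector field of the flow at points of $\cF$, and $\nabla^2\psi\,\zeta=0$ there. The trajectory of a flat flag at an equilibrium which is regular stays in $\cF$. By Lemma \ref{add}, $T_f$ increases there by $2C\tilde\chi\ml w,[\xi,\zeta]\mr^2$. Both assertions now follow from Lemma \ref{gen} for large $C$.

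\medskip
\noindent\emph{Step 5. We can make $f$ good.}

Let $N$ be the quotient by $\Ad(H)$ of the set of regular unit vectors in $\fm\setminus I$ which are not equilibria. By symplectic reduction of the adjoint orbits, $N$ is a Poisson $7$-manifold on which the level sets of $\ell$ are symplectic. The field $\partial=\{f,\cdot\}$ has no zeros on $N$. The involution $\sigma(p)=-p$ changes the sign of the bracket. Put
$$\Sigma=\{z=0\}\subset N,\qquad S=\{z=\partial z=0\}.$$
The flat flags over $N$ with $[b,\zeta]_\fh=0$ are those over $S$. By Steps 1--4, $T_f>0$ at all flat flags except those over a compact subset of $N$.

No arc of a trajectory lies in $\Sigma$. So every $x\in N$ has arbitrarily small flow box neighborhoods $[t_-,t_+]\times D$, with $\partial=\partial/\partial t$ and $t(x)=0$, whose two ends miss $\Sigma$. Functions on such a box can be cut off near the ends without changing them near $\Sigma$. Integrating twice in $t$ and using a partition of unity, we see:
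\begin{itemize}
\item[($*$)] For every even $a\in C_c^\infty(N)$ there is an even $k\in C_c^\infty(N)$ with $\partial^2k=a$ on $\Sigma$.
\end{itemize}
Call an even $k\in C_c^\infty(N)$ \emph{admissible} if $\partial^2k=0$ on $\Sigma$. Write $q(k)=\{k,\{k,f\}\}$. Let $c=|\nabla\ell|>0$, which on the unit sphere is a function of $\ell$.

\begin{lem}\label{cover}
There are admissible $k_1,\dots,k_m$ with $T_f+\frac34c^2\sum q(k_j)>0$ on $S$.
\end{lem}

\begin{proof}
First let $x\in S$ be fixed by $\sigma$. Since $\sigma$ reverses $\partial$, we can choose a box on which $\sigma(t,d)=(-t,\sigma d)$. Regard functions on $D$ as functions on the box. They do not all Poisson commute at $x$, since the leaves have dimension $6$. The bracket of two functions of equal parity is odd and vanishes at $x$. So there are an even $a_0$ and an odd $a_1$ in $C_c^\infty(D)$ with $\{a_1,a_0\}>0$ near $x$. Let $\beta\ge0$ be an even function on $D$ supported there, with $\beta(x)>0$. Cut off near the ends, $k=a_0+t\beta a_1$ is admissible. At fixed points of $\sigma$ in the box we have $t=a_1=0$, and so $q(k)=\beta\{a_1,a_0\}$. Thus $q(k)\ge0$ on the fixed point set and $q(k)>0$ at $x$.

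Large multiples of finitely many such $k$ give the inequality at all fixed points in $S$. It then fails only on a compact subset of $S$ without fixed points. So it suffices to find, for $x\in S$ with $\sigma x\neq x$, an admissible $k$ with $q(k)\ge0$ on $S$ and $q(k)>0$ at $x$.

By Darboux's theorem there are coordinates $t,f,x_1,\dots,x_4,\ell$ near $x$ whose only nonzero brackets are $\{f,t\}=\{x_1,x_2\}=\{x_3,x_4\}=1$. Choose a box which is disjoint from its image under $\sigma$, with $D$ a coordinate ball. Let $\bar S\subset D$ be the projection of the part of $S$ in the box. It is closed.

We claim that $\bar S$ has measure zero in the $5$-dimensional slice $\ell=\ell(x)$ of $D$. The poles of degenerate flags have dimension at most $3$ and can be ignored. Elsewhere on $\Sigma$, the formula for $dz$ shows that $dz\ne0$ on the leaf, so $\Sigma$ is a hypersurface of the leaf. Now $S$ is the critical set of the projection of this hypersurface to the slice, and Sard's theorem proves the claim.

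Hence there is a point $x'\in D\setminus\bar S$ with $\ell(x')=\ell(x)$ and $f(x')>f(x)$. Choose $\tau=t+\sum c_ix_i$ so that the constant vector field $Z=\{\cdot,\tau\}$ on $D$ points from $x$ to $x'$. Choose $a\ge0$ in $C_c^\infty(D)$, supported in a thin tube around this segment, such that $a$ and $Za$ are positive at $x$, and $Za<0$ only in a neighborhood of $x'$ that misses $\bar S$. Then $k=\tau a$ has $\partial^2k=0$ and $q(k)=-\{k,a\}=a\,Za$. Cut it off near the ends and add $k\circ\sigma$.
\end{proof}

It remains to realize the sum in Lemma \ref{cover} by an oscillation. Put
$$P(p,\theta)=\sum_{j=1}^m\frac{\sin j\theta}{j}\,k_j(p),\qquad f_\lambda=f+\lambda^{-1}P(p,\lambda\ell)+\lambda^{-2}\tilde P(p,\lambda\ell).$$
Here $\tilde P$ is a trigonometric polynomial in $\theta$ with even coefficients in $C_c^\infty(N)$, to be chosen below. All coefficients are extended to even perturbations supported in the regular set, without enlarging their supports in $\fm$.

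Restrict to a regular adjoint orbit in the unit sphere, on which $\theta=\lambda\ell$ and $c$ are constant. To find $w_\lambda=\nabla^2f_\lambda\,\zeta$ we differentiate along the line $p+s\zeta$. It lies in $\fg_p$, and so does $\nabla\ell$ along it. Therefore
\begin{align*}
w_\lambda&\equiv w+c\nabla P_\theta+O(\lambda^{-1})\mod\fg_p,\\
\ml w_\lambda,\zeta\mr&=\lambda c^2P_{\theta\theta}+\ml w,\zeta\mr+2c\,dP_\theta(\zeta)+P_\theta\nabla^2\ell(\zeta,\zeta)+c^2\tilde P_{\theta\theta}+O(\lambda^{-1}).
\end{align*}
Derivatives in $p$ are taken at fixed $\theta$, and the estimates hold uniformly, with all derivatives along the orbit. The derivative along the new flow is $\partial+\lambda^{-1}\{P,\cdot\}+O(\lambda^{-2})$. By (T2) and (T3), $B(f_\lambda,w_\lambda)=B(f,w+c\nabla P_\theta)+O(\lambda^{-1})$. Altogether
$$T_{f_\lambda}=\tfrac12\lambda c^2\partial^2P_{\theta\theta}+T_f+\Theta+\tfrac12c^2\partial^2\tilde P_{\theta\theta}+O(\lambda^{-1}),$$
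where
$$\Theta=c^2\Big(\tfrac12\{f,\{P,P_{\theta\theta}\}\}+\tfrac12\{P,\{f,P_{\theta\theta}\}\}+q(P_\theta)\Big)+\text{terms linear in }P_\theta .$$

The term of order $\lambda$ vanishes on $\Sigma$ because the $k_j$ are admissible. The linear terms of $\Theta$ have mean zero in $\theta$. The three terms in parentheses have means $0$, $\frac14\sum q(k_j)$ and $\frac12\sum q(k_j)$. The other Fourier coefficients of $\Theta$ are even functions in $C_c^\infty(N)$, so by ($*$) we can choose $\tilde P$ to cancel them on $\Sigma$. As $\lambda\to\infty$ we then have, uniformly on $\Sigma$,
$$T_{f_\lambda}\to T_f+\tfrac34c^2\sum q(k_j),\qquad \{f_\lambda,z\}\to\partial z .$$
Flat flags are affected only over a fixed compact subset of $N$. So by Lemma \ref{cover}, $f_\lambda$ is good for large $\lambda$. This settles (a) and (b), and together with Theorem \ref{no} completes the proof of Theorem A.

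\section{Non-reversible Finsler metrics}

We now prove Theorem B, with an explicit perturbation. Let $\K=\R$ or $\C$, and let $G/K$ be the Grassmannian of $2$-planes in $\K^{n+2}$. Identify $\fp$ with the lower left blocks $X\in\K^{n\times2}$, with $|X|^2=\tr X^*X$. The upper left block of $[X,Y]$ is $Y^*X-X^*Y$. The subalgebra $\fn$ is $\mathfrak{so}(2)$ or $\mathfrak{su}(2)$ and acts by right multiplication, so (i) of Proposition \ref{fat} holds.

Let $\mathbb V$ be the space of traceless Hermitian $2\times2$ matrices over $\K$, with inner product $\frac12\tr$. Every flat flag in $\fp$ has the form
$$p=\cos s\;a_1e_1^*+\sin s\;a_2e_2^*,\qquad \zeta=\partial p/\partial s,$$
with orthonormal pairs $a_i\in\K^n$ and $e_i\in\K^2$. Its span $\fa$ is maximal abelian in $\fp$. Put $r=\cos2s$ and $e=e_1e_1^*-e_2e_2^*$, a unit vector in $\mathbb V$. Then $2p^*p-\Id=re$ and $p^*\zeta\in\R e$. For $x_1,x_2\in\fn$ we have $x_2x_1^*\in\R\Id+\fn$, so $\ml px_1,\zeta x_2\mr=\operatorname{Re}\tr(p^*\zeta x_2x_1^*)=0$. This proves (ii).

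Let $\mathbb V_0\subset\mathbb V$ be the plane of real matrices, with polar coordinates $(r,\vartheta)$, where $r$ may be negative. For small $\delta>0$ define a smooth function on $\mathbb V_0$ by
$$\Phi=r\cos\varphi-\tfrac14r^2(1-r^2)\cos2\varphi,\qquad \varphi=\vartheta-\delta r^2,$$
and extend it to $\mathbb V$ by orthogonal projection. Let $f_1$ be a perturbation whose restriction to $\fp$ is $|X|^2\,\Phi(2X^*X/|X|^2-\Id)$. Let $W$ span $\mathfrak{so}(2)\subset\fn$, and put
$$f=f_1+cf_0,\qquad f_0(p)=|p|\ml p,W\mr .$$
The odd term $f_0$ is the infinitesimal form of the Killing navigation used in \cite{XD2}. We show that $f$ satisfies the hypothesis of Proposition \ref{fat} for large $c$.

We first determine the flags to be checked. At flat flags in $\fp$, the term $f_0$ contributes nothing to $b_\fp$ and $w_\fp$. Let $\gamma(r,e)$ be the component of $\nabla\Phi(re)$ orthogonal to $e$. Then $b_\fp\equiv2p\gamma$ modulo $\fa$. Since $p\gamma\perp\fa$ and nonzero elements of $\mathbb V$ are invertible, $[b_\fp,\fa]=0$ means $\gamma=0$. In that case, differentiating in $s$ gives $w_\fp\equiv-4\sin2s\;p\gamma_r$ modulo $\fa$. The upper left block of $[p,p\gamma_r]$ is $\frac r2[\gamma_r,e]$. So the flags to be checked satisfy
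$$\gamma=0,\qquad r(1-r^2)\gamma_r=0 .$$

For $e\in\mathbb V_0$ and $|r|\le1$, the vector $\gamma$ is the angular unit vector times
$$\Phi_\vartheta/r=-\sin\varphi\,\big(1-r(1-r^2)\cos\varphi\big).$$
This vanishes only for $\sin\varphi=0$. Exchanging the indices $1,2$ replaces $(r,e)$ by $(-r,-e)$, so we may assume $\varphi=0$. There $\Phi_r=1-\frac r2+r^3>0$. Hence on the unit ball of $\mathbb V$ the gradient $\nabla\Phi$ is a nonzero vector in $\mathbb V_0$, and $\gamma=0$ forces $e\in\mathbb V_0$. At $\varphi=0$ we have $|\gamma_r|=2\delta|r|(1-r+r^3)$, which vanishes only for $r=0$. We are left with the compact set of flags
\begin{equation}\label{left}
e\in\mathbb V_0,\qquad \vartheta=\delta r^2,\qquad r\in\{0,1,-1\}.
\end{equation}

Next we compute $T_f$ for large $c$. Write $\partial=\partial_1+c\partial_0$ and $\mu=\ml p,W\mr$. On $\cB$ we have $\nabla f_0=W+\mu p$ and $\nabla^2f_0\,\zeta=\ml\zeta,W\mr p+\mu\zeta\in\fg_p$. So $B(f,w)=O(c)$ by (T2). Moreover $\partial_0\mu=0$ and $\partial_1\mu=-\partial_0f_1$. Therefore
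$$T_f=\tfrac12c^2\,\partial_0^2\big(\nabla^2f_1(\zeta,\zeta)-f_1\big)+O(c).$$
The flow of $f_0$ is $\Ad_{\exp(-tW)}$, which fixes $s$ and changes $\vartheta$ at a constant nonzero speed. By homogeneity $\nabla^2f_1(\zeta,\zeta)=2\Phi+\Phi_{ss}$. So the coefficient of $c^2$ is a positive multiple of $(1+\partial_s^2)\Phi_{\vartheta\vartheta}$. For $\delta=\vartheta=0$ we have $\Phi_{\vartheta\vartheta}=-\cos2s+\frac18-\frac18\cos8s$, and hence
$$(1+\partial_s^2)\Phi_{\vartheta\vartheta}=3\cos2s+\tfrac18+\tfrac{63}8\cos8s .$$
For $r\in\{0,1,-1\}$ this equals $8+3r>0$. By continuity the coefficient is positive on \eqref{left} for small $\delta>0$. So $T_f>0$ there for large $c$, and Theorem B follows from Propositions \ref{fat} and \ref{crit}.

\end{document}
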